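# A short proof of Cox's theorem on the spread of infinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox proved that the groups $G_k=\langle \mathrm{Alt}(\mathbb Z),t^k\rangle$, where $t$ is the unit translation, are 2-generated and have only cyclic proper quotients, but are not $\frac32$-generated when $k\ge3$. We give a self-contained proof in less than a page. The main simplification is that $G_k$ is generated by $t^k$ and the single cycle $(0\ 1\ \cdots\ 2k)$. As a supplement, we reprove Cox's theorem on elements of infinite order and show that $G_1$ and $G_2$ have spread exactly $4$ and $2$. Both spreads were previously known to lie between $2$ and $9$.

## 1. Introduction

The *spread* $s(G)$ of a group $G$ is the supremum of those $r\ge0$ such that, for any nontrivial $g_1,\dots,g_r\in G$, some $h\in G$ satisfies $\langle g_i,h\rangle=G$ for all $i$. The *uniform spread* $u(G)\le s(G)$ is defined in the same way, with $h$ taken from one conjugacy class chosen in advance. A group is *$\frac32$-generated* if $s(G)\ge1$.

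Burness, Guralnick and Harper [2] proved that a finite group is $\frac32$-generated if and only if all its proper quotients are cyclic. Donoven and Harper [6] asked whether this can fail for an infinite 2-generated group. Cox showed that it can.

Let $A=\mathrm{Alt}(\mathbb Z)$ be the group of finitely supported even permutations of $\mathbb Z$. Let $t\colon z\mapsto z+1$, and put $G_k=\langle A,t^k\rangle$ for $k\ge1$.

**Theorem 1** (Cox [3, Theorem 4.1]).

1. *For every $k\ge1$, the group $G_k$ is 2-generated.*
2. *For every $k\ge1$, every proper quotient of $G_k$ is cyclic.*
3. *For every $k\ge3$, the group $G_k$ is not $\frac32$-generated.*

### The known proof and what is new

The simplest earlier proof I know is Cox's. His later paper [4] repeats its construction of generators, and Harper's survey [7] gives an account of the results.

**Part 1.** Cox first proves by induction that $t^k$ and $\mathrm{Alt}(\{1,\dots,2k\})$ generate $G_k$. He then lists $\binom{2k}{3}$ three-cycles and chooses a conjugating permutation for each. These permutations and two transpositions are placed on disjoint intervals to form the second generator, and are then recovered one at a time. For $k=3$ this generator has 22 pieces. The cases $k=1,2$ are treated separately.

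We replace the whole construction by the formula
$$G_k=\langle\, t^k,\ (0\ 1\ \cdots\ 2k)\,\rangle\qquad(k\ge1).$$
Two adjacent translates of this cycle have a 3-cycle as their commutator, and their product acts as the missing unit translation over a full period. These two calculations give the proof.

**Part 2.** Cox quotes the theorem that $A$ is the unique minimal normal subgroup of every group between $A$ and $\mathrm{Sym}(\mathbb Z)$. We use one commutator, and do not even need the simplicity of $A$.

**Part 3.** We keep Cox's element $(1\ 2\ 3)$ and his idea of examining the orbits of a possible partner. One argument replaces his two lemmas for $k=3$ and $k\ge4$. It needs no description of all the orbits, no relabelling of $\mathbb Z$ and no wreath product.

Obtaining 3-cycles as commutators is a classical device (see [5]), which Cox also uses.

**Section 2 contains the entire proof of Theorem 1.** Sections 3 and 4 are a supplement that treats the other two theorems of [3].

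**Theorem 2.**

- (a) *For every $k\ge1$ and all $g_1,\dots,g_r\in G_k\setminus A$, some conjugate $h$ of $t^k$ in $G_k$ satisfies $\langle g_i,h\rangle=G_k$ for all $i$.*
- (b) *$s(G_1)=u(G_1)=4$ and $s(G_2)=u(G_2)=2$.*

Part (a) is [3, Theorem 4.4]. Part (b) appears to be new. It sharpens the bounds $2\le u(G_k)\le s(G_k)\le9$ for $k=1,2$ proved in [3, Section 6]. In particular, "greater than 2" in the abstract of the arXiv version of [3] must be read as "at least 2".

## 2. Proof of Theorem 1

Permutations act on the right, and $g^h=h^{-1}gh$. We use three elementary facts.

- The 3-cycles $(i-1\ \ i\ \ i+1)$ generate $A$. Indeed, an element of $A$ is a product of an even number of transpositions $s_i=(i\ \ i+1)$, and $s_is_j=(s_is_{i+1})\cdots(s_{j-1}s_j)$ for $i<j$.
- Every injection from a finite subset of $\mathbb Z$ into $\mathbb Z$ extends to an element of $A$, since a distant transposition can correct the parity. So $A$ is transitive, and all 3-cycles are conjugate in $A$.
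- Since $t$ normalises $A$, every element of $G_k$ has the form $at^m$ with $a\in A$ and $k\mid m$. It therefore agrees with $z\mapsto z+m$ outside a finite set.

**Proof of part 1.** Put $n=2k$ and $c=(0\ 1\ \cdots\ n)$. This cycle has odd length, so $c\in A$. The group $H=\langle c,t^k\rangle$ contains $d=t^nct^{-n}=(-n\ \cdots\ {-1}\ \ 0)$. Since $d^c=(-n\ \cdots\ {-1}\ \ 1)$, we have
$$d\,(d^c)^{-1}=(-1\ \ 0\ \ 1),\qquad cd=(-n\ \cdots\ {-1}\ \ 0\ \ 1\ \cdots\ n).\tag{$*$}$$
Conjugating the first element by powers of the second gives $(i-1\ \ i\ \ i+1)\in H$ for $0\le i<n$. Conjugating these by powers of $t^n$ gives the same for all $i\in\mathbb Z$. Hence $A\le H$, and $H=G_k$. ∎

**Proof of part 2.** Let $1\ne g\in N\trianglelefteq G_k$. There are distinct integers $x,y,z,w$ with $(x\ y\ z)^g=(y\ z\ w)$:

- If $g$ has finite support, take a moved point $x$, two fixed points $y,z$, and $w=xg$.
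- Otherwise $g$ is a nonzero translation outside a finite set. Take $x,\,xg,\,xg^2,\,xg^3$ with $x$ large.

So $N$ contains the commutator $(x\ y\ z)^{-1}(x\ y\ z)^g=(x\ w\ y)$. It therefore contains all 3-cycles, and hence $A$. Thus $G_k/N$ is generated by the image of $t^k$. ∎

**Proof of part 3.** Let $\tau=(1\ 2\ 3)$ and $S=\{1,2,3\}$, and suppose that $\langle\tau,h\rangle=G_k$. Then $h\notin A$. After inverting $h$ if necessary, there are $M$ and $m\ge k\ge3$ such that $zh=z+m$ for all $z\ge M$.

The forward orbits of $M$, $M+1$, $M+2$ lie in different residue classes modulo $m$, so these points lie in three different infinite $\langle h\rangle$-orbits. Each of these orbits meets $S$, since otherwise it would be a proper subset invariant under the transitive group $\langle\tau,h\rangle$. Thus $S$ consists of one point from each, and the sets $Sh^i$ $(i\in\mathbb Z)$ are pairwise disjoint.

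Now $h$ permutes these sets and $\tau$ preserves each of them. So every element of $G_k$ maps $S$ to itself or to a disjoint set. But $(2\ 3\ 4)$ maps $S$ to $\{1,3,4\}$, a contradiction. ∎

## 3. Supplement: elements of infinite order

Keep $n,c,d$ as above. The proof of part 1 still works if $c,d$ are replaced by $cc',dd'$, where $c'$ is supported in $(n,\infty)$ and $d'$ in $(-\infty,-n)$. The extra factors cancel from the commutator in $(*)$ and do not affect the product on $[-n,n]$. This gives the following result.

**Proposition 3.** *Let $g_1,\dots,g_r\in G_k\setminus A$, and let $F\subset\mathbb Z$ be finite. There is $\sigma\in A$ fixing $F$ pointwise such that $\langle g_i^\sigma,t^k\rangle=G_k$ for all $i$.*

*Proof.* Suitable powers of the $g_i$ have the form $a_it^m$, with $a_i\in A$ and a common $m>n$ divisible by $k$. Write $c_j=(j\ \ j+1\ \cdots\ j+n)$, and put $\sigma=c_{-L}c_L$ for a large multiple $L$ of $k$. Then $\sigma$ fixes $F$ pointwise, and $\langle g_i^\sigma,t^k\rangle$ contains
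$$v=(a_it^m)^\sigma\, t^{-m}=c_{-L-m}\;c_{-L}^{-1}\;a_i\;c_{L-m}\;c_L^{-1}.$$
The five factors are supported in disjoint intervals, listed from left to right. Hence the conjugate of $v$ by $t^{L+m}$ has the form $cc'$, and the conjugate of $v^{-1}$ by $t^{-L-n}$ has the form $dd'$. So $A\le\langle g_i^\sigma,t^k\rangle$. ∎

Taking $h=\sigma t^k\sigma^{-1}$ proves Theorem 2(a).

## 4. Supplement: the exact spread of $G_1$ and $G_2$

The value $s(G_1)=4$ is an analogue of Brenner and Wiegold's theorem [1] that alternating groups of even degree at least 8 have spread 4. We do not use that theorem. As in [3], the upper bounds come from invariant partitions.

### Upper bounds

Call a nonempty proper subset $X\subset\mathbb Z$ a *cut* of $h$ if $Xh$ equals $X$ or $\mathbb Z\setminus X$. If $g$ preserves a cut $X$ of $h$, then $\langle g,h\rangle$ preserves the partition $\{X,\mathbb Z\setminus X\}$, and so does not contain $A$.

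**$s(G_1)\le4$.** Every $h$ has a cut: take an orbit of $h$ if $h$ is intransitive, and an orbit of $h^2$ otherwise. Regard $1,\dots,5$ as the vertices of a regular pentagon. Its five reflections are double transpositions, so they lie in $A$.

Every set of at most two vertices is preserved by a reflection. By taking complements, so is every set of vertices. Thus every subset of $\mathbb Z$ is preserved by one of these five elements, and no $h$ generates $G_1$ with each of them.

**$s(G_2)\le2$.** Let $h\in G_2$. As in the proof of Theorem 1(3), either $h\in A$ or $h$ has at least two infinite orbits. If $h$ has at least three orbits, let $X,Y$ be two of them. Otherwise it has exactly two, both infinite. In that case let $X$ be one of them, and let $Y$ consist of every second point along both orbits.

In either case $X$, $Y$ and $X\triangle Y$ are cuts of $h$. One of them meets $\{1,2,3,4\}$ in an even number of points, and so is preserved by one of
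$$(1\ 2)(3\ 4),\qquad(1\ 3)(2\ 4),\qquad(1\ 4)(2\ 3).$$
Hence no $h$ generates $G_2$ with each of these three elements.

### A generation criterion

The next proof follows the usual proof of Jordan's theorem on primitive groups containing a 3-cycle [5, Section 3.3].

**Lemma 4.** *Let $1\ne g\in A$.*

- (a) *If the integers $xg-x$ have greatest common divisor $1$, then $\langle g,t\rangle=G_1$.*
- (b) *Suppose that $g$ changes the parity of some integer, that some cycle of $g$ contains two integers differing by $2$, and that some positive even number occurs exactly once as a difference of points of $\operatorname{supp}(g)$. Then $\langle g,t^2\rangle=G_2$.*

*Proof.* Let $k=1$ in (a) and $k=2$ in (b). The group $H=\langle g,t^k\rangle$ is transitive. Some positive multiple $j$ of $k$ occurs exactly once as a difference in $\operatorname{supp}(g)$; in (a), take the largest difference. The supports of $g$ and $g^{t^j}$ then meet in exactly one point, so their commutator is a 3-cycle in $H$.

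Write $x\sim y$ if $x=y$ or some 3-cycle in $H$ moves both. Two 3-cycles with overlapping supports generate the alternating group on the three, four or five points involved. Hence $\sim$ is an $H$-invariant equivalence relation, and $H$ contains every 3-cycle supported in one class. It suffices to show that there is only one class.

Two points of any 3-cycle are congruent modulo $k$. So some class is invariant under a nonzero translation and is infinite. By transitivity all classes are infinite. Each therefore contains a fixed point of $g$ and is preserved by $g$. Thus $x\sim xg$ for all $x$.

In (a), invariance under $t$ makes $\sim$ congruence modulo a subgroup of $\mathbb Z$. This subgroup contains every $xg-x$, so it is $\mathbb Z$.

In (b), we have $x\sim x+2$ for some $x$, so $x+2\mathbb Z$ lies in one class. Some even integer is equivalent to an odd one. Translating this pair by powers of $t^2$ shows that the class contains all the remaining integers. ∎

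### Lower bounds

To prove $u(G_k)\ge r$, it suffices to show that for any nontrivial $g_1,\dots,g_r\in A$ there is $\rho\in A$ with $\langle g_i^\rho,t^k\rangle=G_k$ for all $i$.

Indeed, given $r$ nontrivial elements of $G_k$, first choose $\rho$ for those lying in $A$. Apply Proposition 3 to the $\rho$-conjugates of the others, choosing $\sigma$ to fix pointwise the supports of the conjugates already handled. Then $(\rho\sigma)t^k(\rho\sigma)^{-1}$ generates $G_k$ with each of the given elements.

So let $g_1,\dots,g_r\in A$ be nontrivial, and let $F$ be the union of their supports. We need only define $\rho$ as an injection $F\to\mathbb Z$.

**$u(G_1)\ge4$.** Let $r=4$ and $f=|F|$. Each $g_i$ has at most $f-2$ orbits on $F$, so it preserves at most a quarter of the subsets of $F$. All four preserve the empty set. Hence some $X\subseteq F$ is preserved by none of them.

Choose distinct integers $x\rho$ $(x\in F)$, one at a time, so that:

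1. for each prime $p\le f$, we have $x\rho\equiv1\pmod p$ if $x\in X$, and $x\rho\equiv0\pmod p$ otherwise;
2. for each prime $p>f$, at most one unordered pair of the chosen integers is congruent modulo $p$.

The Chinese remainder theorem allows this. At each step, only finitely many primes $p>f$ divide a difference of two earlier choices. For each of these we prescribe an unused residue. For any other prime $p>f$, the new integer creates at most one congruent pair.

No prime $p$ divides all the displacements $(xg_i)\rho-x\rho$ of $g_i^\rho$. For $p\le f$ this holds because $g_i$ does not preserve $X$. For $p>f$ it holds because there are at least two different two-element sets $\{x,xg_i\}$. So Lemma 4(a) applies.

**$u(G_2)\ge2$.** Let $r=2$. Call a two-element subset of a cycle of $g_i$ a *link* of $g_i$. Choose a link $e_i$ of each $g_i$, with $e_1=e_2$ if possible. Let $C_1,C_2,\dots$ be the components of the graph on $F$ with edge set $\{e_1,e_2\}$. They are paths with at most three vertices.

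Neither $g_i$ preserves every component. If it did, then, being even and nontrivial, it would be a 3-cycle on $e_1\cup e_2$ or the product of disjoint transpositions on $e_1$ and $e_2$. In both cases $e_1\ne e_2$ although $g_1$ and $g_2$ have a common link, contrary to our choice.

So we may pick $x_i$ such that $x_i$ and $x_ig_i$ lie in different components. A loopless graph with at most two edges is bipartite. Hence we can give each $C_j$ a colour $\varepsilon_j\in\{0,1\}$ so that $x_i$ and $x_ig_i$ have different colours for $i=1,2$.

Let $\rho$ place the vertices of $C_j$, in path order, at the first $|C_j|$ of the integers
$$100^j+\varepsilon_j,\qquad100^j+\varepsilon_j+2,\qquad100^j+\varepsilon_j+4.$$
Then $g_i^\rho$ satisfies the first two hypotheses of Lemma 4(b). For the third, put $T=\operatorname{supp}(g_i)$.

Suppose that $T$ meets two components $C_j,C_l$ of the same colour, with $j<l$. The largest difference between $(T\cap C_l)\rho$ and $(T\cap C_j)\rho$ is even. It occurs only once in $T\rho$, because rounding it to a multiple of $100$ gives $100^l-100^j$, which determines $j$ and $l$.

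Otherwise $T$ meets exactly two components $C\supseteq e_i$ and $C'$, of different colours. If $|T\cap C'|\ge2$, then $|C|=|C'|=2$ and $g_i$ is the double transposition with cycles $C$ and $C'$, which was excluded above. So $|T\cap C'|=1$, and the largest difference within $(T\cap C)\rho$ is even and occurs only once in $T\rho$.

In both cases Lemma 4(b) applies. This completes the proof of Theorem 2. ∎

## References

[1] J. L. Brenner and J. Wiegold, *Two-generator groups, I*, Michigan Math. J. **22** (1975), 53–64.

[2] T. C. Burness, R. M. Guralnick and S. Harper, *The spread of a finite group*, Ann. of Math. (2) **193** (2021), 619–687.

[3] C. G. Cox, *On the spread of infinite groups*, Proc. Edinb. Math. Soc. **65** (2022); arXiv:2012.12197. Numbering follows the arXiv version.

[4] C. G. Cox, *On the finite index subgroups of Houghton's groups*, arXiv:2101.12116.

[5] J. D. Dixon and B. Mortimer, *Permutation Groups*, Graduate Texts in Mathematics 163, Springer, 1996.

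[6] C. Donoven and S. Harper, *Infinite $\frac32$-generated groups*, Bull. Lond. Math. Soc. **52** (2020), 657–673.

[7] S. Harper, *The spread of finite and infinite groups*, in *Groups St Andrews 2022 in Newcastle*; arXiv:2210.09635.
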